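\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\lc}{\underline{c}}
\newcommand{\uc}{\overline{c}}

\title{Large Deviations for State-Dependent Shot Noise Processes\\ under Cram\'er's Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

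\begin{abstract}
Budhiraja and Nyquist proved a sample-path large deviation principle for multidimensional state-dependent Poisson shot noise with monotone shots that have all exponential moments. We treat signed, non-monotone shots that have only some exponential moment, under a relaxation condition that is automatic in their setting. The principle in the Skorohod topology holds if and only if the peak of a shot has all exponential moments at every state. In $L^1$ the principle holds if and only if a certain jump cost exists, and the rate function is then an integral functional on paths of bounded variation. We compute the jump cost for regular exponential tails and for scalar self-exciting shots. An example shows that it need not exist. Thus, in contrast with the state-independent case, Cram\'er's condition does not imply a large deviation principle.

\medskip
\noindent{\bf AMS subject classifications:} 60F10, 60G55, 60K30

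\noindent{\bf Keywords:} Large deviations; Poisson shot noise; Cram\'er's condition; bounded variation; jump cost
\end{abstract}

\section{Introduction}
The aim of this paper is to determine what becomes of the large deviation principle (LDP) for state-dependent Poisson shot noise when the shots have exponential, rather than superexponential, tails. Shot noise describes the accumulated effect of shocks that unfold over time, such as claims in an insurance portfolio or jobs in a queue. The usual light-tailed laws for the size of a shock (exponential, gamma, phase-type) have only some of their exponential moments finite.

Let $\nu$ be a $\sigma$-finite measure on a Polish space $\X$, and let $(s_j,z_j)$ be the points of a Poisson random measure on $\R_+\times\X$ with intensity $\eps^{-1}ds\,\nu(dz)$. Given Borel maps $H_\eps:\R_+\times\X\times\R^d\to\R^d$ and $x_0\in\R^d$, we consider
\begin{equation}\label{eq:X}
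X^\eps(t)=x_0+\eps\sum_{s_j\le t}H_\eps\big(\eps^{-1}(t-s_j),z_j,X^\eps(s_j-)\big),\qquad t\in[0,T].
\end{equation}
For scalar state-independent shots, Ganesh, Macci and Torrisi \cite{GMT} obtained an LDP in the topology of pointwise convergence under exponential tails, and in the uniform topology under superexponential tails. Semiexponential tails are treated in \cite{DT} and sharp asymptotics in \cite{TL}, also without state dependence. The closest result to ours is that of Budhiraja and Nyquist \cite[Theorem 2.2]{BN}. They assume that, up to a vanishing remainder, the shot increases in each coordinate from $0$ to a value $h(z,x)\in\R^d_+$. They also assume that the growth and Lipschitz constants of $h(z,\cdot)$ have all exponential moments. Using the variational method of \cite{BDM}, they prove an LDP in the Skorohod space, with a rate function that is finite only on absolutely continuous paths and depends on the shot only through $h$.

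For random walks and L\'evy processes one finite exponential moment (Cram\'er's condition) is known to suffice, provided the topology is weakened and singular paths are given a finite cost; see \cite{LS,dA,Le}, and \cite{Vy} with its account of the work of Borovkov, Mogulskii and Najim. The recent paper \cite{BB} extends local versions of such results to scalar processes whose increments have an asymptotic cumulant function that is independent of the state. One would therefore like the theorem of \cite{BN} to hold, in a weaker topology, under Cram\'er's condition alone.

We show that this is false, and we find what replaces it. The new feature is that a macroscopic jump can be produced by one large shot, by many smaller ones, or by a cascade in which later shots see part of the effect of earlier ones. With state dependence these mechanisms have different prices. We prove that the existence of a limiting price for a jump is the only obstruction to an LDP, and we compute that price in several classes of models. As a consequence we also obtain the exact moment condition for the LDP in the Skorohod topology.

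The proofs combine Cram\'er's theorem on short time intervals with pathwise stability estimates. The approximation of a rate function by sums over partitions follows the state-independent theory \cite{LS,Vy}. The three-term form of our rate function is familiar from the calculus of variations \cite{BoBu}.

Section \ref{sec:main} states the results, and Section \ref{sec:prelim} collects the basic estimates. The general theorem is proved in Section \ref{sec:proof} and the Skorohod criterion in Section \ref{sec:J1}. Section \ref{sec:cost} computes jump costs and gives the counterexample.

We use the following notation. We write $L^1=L^1([0,T]:\R^d)$, with norm $\|\cdot\|_1$, and $\DD=D([0,T]:\R^d)$, with the Skorohod $J_1$ topology. The length of an interval $J$ is $|J|$. The class $\cL_0$ (respectively $\cL_\infty$) consists of the measurable $f:\X\to\R_+$ with $\int(e^{\theta f}-1)\,d\nu<\infty$ for some (respectively every) $\theta>0$. Both classes are closed under addition. A rate function has compact level sets. Events $E^\eps$ have \emph{decay rate at least $b$} if $\limsup_{\eps\to0}\eps\log\PP(E^\eps)\le-b$, and they are \emph{negligible} if this holds for every $b$. The superscript $\eps$ is often omitted.

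\section{Main Results}\label{sec:main}
\subsection{Assumptions}
As in \cite{BN}, we assume that \eqref{eq:X} has a c\`adl\`ag solution. Uniqueness is not needed. Our hypothesis on the shots is the following.

\begin{condition}\label{cond}
There are $M\in\cL_0$, $K\in\cL_\infty$ and a Borel map $G:\R_+\times\X\times\R^d\to\R^d$, c\`adl\`ag in $t$ with $G(t,z,x)\to h(z,x)$ as $t\to\infty$, such that the following hold.
\begin{enumerate}[(a)]
\item $|H_\eps(t,z,x)|\vee|G(t,z,x)|\le M(z)(1+|x|)$ and $|G(t,z,x)-G(t,z,y)|\le M(z)|x-y|$.
\item $|H_\eps-G|(t,z,x)\le K(z)(1+|x|)$. For all $\delta,R>0$ and $\nu$-a.e.\ $z$,
\[\sup\{|H_\eps-G|(t,z,x):t\ge\delta/\eps,\ |x|\le R\}\to0\quad\text{as }\eps\to0.\]
\item With $\Delta_{t,R}(z)=\sup\{|G(s,z,x)-h(z,x)|:s\ge t,\ |x|\le R\}$, for all $\theta,R>0$,
\[\lim_{t\to\infty}\int_{\{M\le Rt\}}\big(e^{\theta\Delta_{t,R}}-1\big)\,d\nu=0.\]
\end{enumerate}
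\end{condition}

When $H_\eps=G$, part (a) and Picard iteration give a unique solution, and it is adapted. Shots that do not depend on $t$ are allowed, so finite-variation jump SDEs are included.

Part (c) is a relaxation condition: a shot of macroscopic size should not take a macroscopic time to settle. It holds if $\Delta_{t,R}\le f_R(t)M$ with $f_R(t)\to0$, however slowly. It also holds if $G(t,z,\cdot)=h(z,\cdot)$ for $t\ge\tau(z)$, where $t^{-1}\log\nu(\tau>t)\to-\infty$. By dominated convergence it is automatic if $M\in\cL_\infty$.

We fix $\theta_0>0$ with $C_0=\int(e^{\theta_0M}-1)\,d\nu<\infty$ and put $\kappa=\nu(M>1)<\infty$. Enlarging $K$, we assume that $K\ge M1_{\{M\le1\}}$.

\subsection{Jump costs}
Let $Z^{\eps,x}$ solve \eqref{eq:X} with $x$ in place of $x_0$ and $G$ in place of $H_\eps$, keeping only the points with $M(z_j)>1$. There are finitely many of these in bounded time, so $Z^{\eps,x}$ is given by a recursion. The eventual position produced by the shots up to time $\delta$ is
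\[W_\delta(x)=x+\eps\sum_{s_j\le\delta,\ M(z_j)>1}h\big(z_j,Z^{\eps,x}(s_j-)\big).\]
Put
\[c_{\eps,\delta}(x,y)=-\eps\log\PP(|W_\delta(x)-y|<\delta)-\kappa\delta.\]
The interval $(\delta',\delta]$ contains no retained point with probability $e^{-\kappa(\delta-\delta')/\eps}$. Hence $c_{\eps,\delta}$ is nonincreasing in $\delta$. The lower and upper \emph{jump costs} are
\[\lc(x,y)=\sup_{\delta>0}\liminf_{\eps\to0}c_{\eps,\delta}(x,y),\qquad
\uc(x,y)=\sup_{\delta>0}\limsup_{\eps\to0}c_{\eps,\delta}(x,y).\]
They take values in $[0,\infty]$ and vanish on the diagonal. Next let
\[\Lambda(x,\theta)=\int\big(e^{\theta\cdot h(z,x)}-1\big)\nu(dz),\qquad L(x,v)=\sup_{\theta\in\R^d}\{\theta\cdot v-\Lambda(x,\theta)\},\]
\[L^\infty(x,v)=\sup\{\theta\cdot v:\Lambda(x,\theta)<\infty\}.\]
If $\phi\in L^1$ has a version of bounded variation, we take that version right-continuous on $[0,T)$ and set $\phi(0-)=x_0$. Its derivative on $[0,T)$ splits as $\D\phi=\dot\phi\,dt+\D^c\phi+\D^j\phi$, where $\D^c\phi$ is singular and nonatomic and $\D^j\phi$ is atomic. For $c:\R^d\times\R^d\to[0,\infty]$ define
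\begin{equation}\label{eq:I}
I_c(\phi)=\int_0^TL(\phi,\dot\phi)\,dt+\int_0^TL^\infty\Big(\phi,\frac{d\D^c\phi}{d|\D^c\phi|}\Big)\,d|\D^c\phi|+\sum_{t\in[0,T):\,\phi(t)\ne\phi(t-)}c\big(\phi(t-),\phi(t)\big).
\end{equation}
For all other $\phi\in L^1$ we set $I_c(\phi)=\infty$.

\subsection{Large deviation principles}
Condition \ref{cond} is assumed throughout, except in Theorem \ref{thm:self}. The first theorem requires no regularity of the tails.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item For closed $F\subset L^1$ and open $O\subset L^1$,
\[\limsup_{\eps\to0}\eps\log\PP(X^\eps\in F)\le-\inf_FI_{\lc},\qquad\liminf_{\eps\to0}\eps\log\PP(X^\eps\in O)\ge-\inf_OI_{\uc}.\]
\item If $\lc=\uc=c$, then $I_c$ is a rate function and $\{X^\eps\}$ satisfies the LDP in $L^1$ with rate function $I_c$, for every $x_0$. Conversely, if $\{X^\eps\}$ satisfies an LDP in $L^1$, then $\lc(x_0,\cdot)=\uc(x_0,\cdot)$.
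\item Every sequence $\eps_n\to0$ has a subsequence along which the two jump costs agree. Along it the LDP holds with a rate function of the form \eqref{eq:I}.
\end{enumerate}
\end{theorem}

The second theorem gives the exact range of validity of the conclusion of \cite{BN}.

\begin{theorem}\label{thm:J1}
Let $G^*(z,x)=\sup_t|G(t,z,x)|$. The following are equivalent.
\begin{enumerate}[(i)]
\item $G^*(\cdot,x)\in\cL_\infty$ for every $x\in\R^d$.
\item For every $x_0$, $\{X^\eps\}$ satisfies an LDP in $\DD$ with some rate function.
\end{enumerate}
In this case the LDP also holds for the uniform norm. The rate function is $\int_0^TL(\phi,\dot\phi)\,dt$ if $\phi$ is absolutely continuous with $\phi(0)=x_0$, and is $\infty$ otherwise.
\end{theorem}

\begin{remark}
Theorem \ref{thm:J1} contains \cite[Theorem 2.2]{BN}. In the notation of Condition 2.2 of that paper, take $H_\eps(t,z,x)=\bar H(t,z,x^+)+R_\eps(t,z,x^+)$, $G(t,z,x)=h(z,x^+)$, $M=M_h+L_h+\varsigma$ and $K=M_h+\varsigma$. Then Condition \ref{cond} and (i) hold, and the two rate functions agree by uniqueness. Even under (i), our shots need not be monotone or nonnegative, and their Lipschitz constants need only one exponential moment.
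\end{remark}

We now compute the jump cost. We say that the shots have \emph{regular exponential tails} if the following hold:
\begin{itemize}
\item $\X=(0,\infty)\times\mathbb U$ and $\nu(dr\,du)=\mu_u(dr)\pi(du)$, where $\pi$ is a probability measure and $r^{-1}\log\mu_u((r,\infty))\to-1$ uniformly in $u$;
\item $G(t,(r,u),x)=r\,g(t,u,x)$, where $g(t,u,0)$ and the Lipschitz constants of $g(t,u,\cdot)$ are bounded, and $M(r,u)\ge r$.
\end{itemize}
In polar coordinates this covers, for example, $G=\sum_{k\le m}z_kg_k(t,x)$ with independent gamma distributed $z_k$. A \emph{cascade} from $x$ with times $0<s_1<\dots<s_n$, types $u_i$ and sizes $r_i>0$ has launch states and endpoint
\[x_i=x+\sum_{j<i}r_j\,g\big((s_i-s_j)-,u_j,x_j\big),\qquad w(s,u,r)=x+\sum_{i\le n}r_i\,g(\infty,u_i,x_i).\]
For $y\neq x$ let
\[c_\delta(x,y)=\inf_{n\ge1}\ \operatorname*{ess\,inf}_{s,u}\ \inf\Big\{\sum_ir_i:\ |w(s,u,r)-y|<\delta\Big\},\]
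where the essential infimum refers to $ds\otimes\pi^{\otimes n}$. When $d=1$ we write $\rho(x)=\sup\{\theta:\Lambda(x,\theta)<\infty\}\in(0,\infty]$.

\begin{theorem}\label{thm:cost}
\begin{enumerate}[(a)]
\item If the shots have regular exponential tails, then $\lc=\uc=\lim_{\delta\to0}c_\delta$ off the diagonal. In particular the LDP holds in $L^1$.
\item Let $d=1$ and $0\le G\le h$. Then $\lc(x,y)=\infty$ for $y<x$, and for $y>x$
\begin{equation}\label{eq:two}
\int_x^y\min_{[x,u]}\rho\;du\ \le\ \lc(x,y)\ \le\ \uc(x,y)\ \le\ \int_x^y\rho(u)\,du.
\end{equation}
If $r^{-1}\log\nu\{z:h(z,x)>r\}$ has a limit in $[-\infty,0)$ for every $x$, then both costs equal the left-hand side of \eqref{eq:two}, and the LDP holds in $L^1$.
\end{enumerate}
\end{theorem}

The two sides of \eqref{eq:two} agree when $\rho$ is nonincreasing, for instance when $h(z,\cdot)$ is nondecreasing. In this self-exciting case, which includes state-independent shots, Cram\'er's condition suffices without any relaxation condition.

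\begin{theorem}\label{thm:self}
Let $d=1$ and $H_\eps=G$, where $G$ is nonnegative, c\`adl\`ag and nondecreasing in $t$, with limit $h$. Assume only part (a) of Condition \ref{cond}, with $M\in\cL_0$, and suppose that $\rho$ is nonincreasing. Then $\{X^\eps\}$ satisfies the LDP in $L^1$ with rate function $I_c$, where $c(x,y)=\int_x^y\rho(u)\,du$ for $y\ge x$ and $c(x,y)=\infty$ for $y<x$.
\end{theorem}

Without self-excitation the LDP can fail, and both bounds in \eqref{eq:two} can be attained in one model.

\begin{theorem}\label{thm:fail}
Let $z_1=2$, $z_{k+1}=\exp(z_k^3)$, $\nu=\sum_ke^{-z_k}\delta_{z_k}$, $x_0=0$ and
\[H_\eps(t,z,x)=G(t,z,x)=\frac{z\,1_{\{t\ge1\}}}{1+x^+}.\]
Then Condition \ref{cond} holds with $M(z)=z$, and $\lc(0,1)=1$, $\uc(0,1)=3/2$. Consequently $\{X^\eps\}$ satisfies no LDP in $L^1$.
\end{theorem}

This model meets all the hypotheses of \cite{BN} with $\cL_0$ in place of $\cL_\infty$. By the contraction principle, it satisfies no LDP in the $J_1$ or $M_1$ topology either.

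\begin{remark}
The rate function can depend on the shape of the shot, unlike those of \cite{BN,DT}. Let $d=3$, let $r$ be standard exponential, and take two equally likely types. The first adds $r$ to each of the first two coordinates. The second immediately adds $r\min(|x^{(1)}-x^{(2)}|,1)$ to the third. If both components of the first type arrive after lag $1$, then $c(0,(1,1,1))=\infty$. If they arrive after lags $1$ and $2$, a cascade of two shots gives $c(0,(1,1,1))\le2$.
\end{remark}

\begin{remark}
Condition \ref{cond}(c) cannot be deleted from Theorem \ref{thm:main}. Let $z=(r,\tau)$ have independent standard exponential components, and let $H_\eps=G=(r,r1_{\{t\ge\tau\}})$ and $x_0=0$. Then $I_{\lc}(\phi)=\infty$ unless $\phi^{(1)}=\phi^{(2)}$. However, one shot in $[0,T/2]$ with $r>1/\eps$ and $\tau>T/\eps$ forces $\|X^{(1)}-X^{(2)}\|_1\ge T/2$, and this has probability at least $e^{-(1+T+o(1))/\eps}$. Apart from Theorem \ref{thm:self}, we do not treat such long-lived large shots.
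\end{remark}

\section{Preliminary Estimates}\label{sec:prelim}
For measurable $f\ge0$, an interval $J$ and $\theta>0$, Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\PP\Big(\eps\sum_{s_j\in J}f(z_j)\ge r\Big)\le\exp\Big\{-\frac1\eps\Big(\theta r-|J|\int(e^{\theta f}-1)\,d\nu\Big)\Big\}.
\end{equation}
If $f\in\cL_\infty$ and $r>0$ is fixed, the decay rate of this event therefore tends to infinity as $|J|\to0$. Define
\[A(J)=\eps\sum_{s_j\in J}M(z_j),\qquad B(J)=\eps\sum_{s_j\in J}K(z_j),\qquad S_J(x)=\eps\sum_{s_j\in J}h(z_j,x),\]
\[Y(t)=x_0+\eps\sum_{s_j\le t}h\big(z_j,X(s_j-)\big).\]
Let $W_J(x)$ be defined like $W_{|J|}(x)$, but from the points with $s_j\in J$. We discard the null event that a shot occurs at one of the deterministic times considered. We use Gronwall's lemma in the following form: if $u\ge0$ is c\`adl\`ag and $u(t)\le\beta+\int_{[0,t]}u(s-)A(ds)$ for all $t$, then the right-hand side is at most $\beta e^{A([0,t])}$.

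For $a\ge1$ put
\[\Omega_a=\{A([0,T])\le a\},\qquad b_a=\theta_0a-TC_0,\qquad R=(1+|x_0|)e^a+a.\]
For $\delta>0$ let $\Delta^\eps(z)=\sup\{|H_\eps(t,z,x)-h(z,x)|:t\ge\delta/\eps,\ |x|\le R\}$ and
\[\Xi=\eps\sum_{s_j\le T}\Delta^\eps(z_j)1_{\{M(z_j)\le R/\eps\}}.\]

\begin{lemma}\label{lem:path}
The event $\Omega_a^c$ has decay rate at least $b_a$, and $\{\Xi>r\}$ is negligible for each $r>0$. On $\Omega_a$ we have $1+|X|\le R$ and
\begin{equation}\label{eq:XY}
\begin{gathered}
|Y(t)-Y(s)|\le RA((s,t]),\qquad|X(t)-Y(t)|\le2RA((t-\delta,t])+\Xi,\\
\|X-Y\|_1\le2Ra\delta+T\Xi.
\end{gathered}
\end{equation}
Let $J_i=[t_{i-1},t_i)$ partition $[0,T)$ into intervals of length at least $\delta$, and put $J_0=\emptyset$. On $\Omega_a$, for $s_j\in J_i$ and $x\in\R^d$,
\begin{align}
|X(s_j-)-Y(t_{i-1})|&\le3RA(J_{i-1}\cup J_i)+\Xi,\label{eq:frozen}\\
|Y(t_i)-W_{J_i}(x)|&\le e^{A(J_i)}\big(|Y(t_{i-1})-x|+2RA(J_{i-1})+RB(J_i)+\Xi\big).\label{eq:restart}
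\end{align}
\end{lemma}

\begin{proof}
Parts (b) and (c) of Condition \ref{cond}, convexity of the exponential and dominated convergence give $\int_{\{M\le R/\eps\}}(e^{\theta\Delta^\eps}-1)\,d\nu\to0$ for every $\theta>0$. The two probability estimates thus follow from \eqref{eq:cheb}. The bound on $X$ is Gronwall's lemma.

On $\Omega_a$ every shot has $M(z_j)\le R/\eps$. Hence the shots with $s_j\le t-\delta$ contribute at most $\Xi$ to $|X(t)-Y(t)|$, and each later shot contributes at most $2R\eps M(z_j)$. This proves \eqref{eq:XY}, and \eqref{eq:frozen} follows.

Let $Z$ be the process defining $W_{J_i}(x)$, started at time $t_{i-1}$. For $t\in J_i$, the contribution to $X(t)$ of the initial point and the shots before $t_{i-1}$ is within $2RA(J_{i-1})+\Xi$ of $Y(t_{i-1})$. Within $J_i$, deleting the shots with $M\le1$ and replacing $H_\eps$ by $G$ in the others causes an error of at most $RB(J_i)$. If $\beta$ is the bracket in \eqref{eq:restart}, then
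\[|X(t)-Z(t)|\le\beta+\int_{[t_{i-1},t]}|X(s-)-Z(s-)|\,A(ds).\]
The same expression, integrated over all of $J_i$, bounds $|Y(t_i)-W_{J_i}(x)|$. Now apply Gronwall's lemma.
\end{proof}

By Helly's theorem, $\cK_a=\{\phi:|\D\phi|([0,T))\le Ra\}$ is compact in $L^1$. On $\Omega_a$ we have $Y\in\cK_a$. Taking $\delta$ small in \eqref{eq:XY}, we find that for every $r>0$
\begin{equation}\label{eq:tight}
\{\operatorname{dist}(X,\cK_a)\ge r\}\ \text{ has decay rate at least }b_a.
\end{equation}

Since $L$ may be infinite and discontinuous, we use the regularization
\[\Lambda_\eta(x,\theta)=\int\big(e^{\theta\cdot h(z,x)+\eta|\theta|M(z)}-1\big)\nu(dz),\qquad q(\tau,x,v,\eta)=\sup_\theta\{\theta\cdot v-\tau\Lambda_\eta(x,\theta)\}\ge0.\]
The Lipschitz bound on $h$ gives
\begin{equation}\label{eq:dom}
\Lambda(x',\theta)\le\Lambda_\eta(x,\theta)\quad\text{if }|x'-x|\le\eta.
\end{equation}
Let $U(x)$ be the interior of $\{\theta:\Lambda(x,\theta)<\infty\}$. It contains $0$. If $\theta\in U(x)$, then H\"older's inequality on $\{M>1\}$ shows that $e^{\theta\cdot h(\cdot,x)+\eta M}-1$ is integrable for small $\eta>0$. By dominated convergence,
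\begin{equation}\label{eq:cont}
\Lambda_\eta(x',\theta')\to\Lambda(x,\theta)\quad\text{as }(x',\theta',\eta)\to(x,\theta,0),\ \text{ if }\theta\in U(x).
\end{equation}

\begin{lemma}\label{lem:one}
Let $\eta>0$ and $q=q(|J|,x,v,\eta)$.
\begin{enumerate}[(a)]
\item For $b<q$ and small enough $r>0$, the event $\{|S_J(x)-v|\le\eta A(J)+r\}$ has decay rate at least $b$.
\item If $q<\infty$, $r>0$ and $m>(q+C_0|J|)/\theta_0$, then
\[\liminf_{\eps\to0}\eps\log\PP\big(|S_J(x)-v|<\eta A(J)+r,\ A(J)<m\big)\ge-q.\]
\end{enumerate}
\end{lemma}

\begin{proof}
On the event in (a) we have $\theta\cdot S_J(x)+\eta|\theta|A(J)\ge\theta\cdot v-|\theta|r$, so (a) is Chebyshev's inequality.

For (b), let $\Gamma(\theta,\mu)=|J|\int(e^{\theta\cdot h(z,x)+\mu M(z)}-1)\nu(dz)$, which is finite near the origin. By Cram\'er's theorem in $\R^{d+1}$ \cite[Corollary 6.1.6]{DZ},
\[\liminf_{\eps\to0}\eps\log\PP\big((S_J(x),A(J))\in O\big)\ge-\inf_O\Gamma^*\]
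for open $O$, where $\Gamma^*$ is the convex conjugate. (For noninteger $1/\eps$, the leftover increment is independent and tends to zero in probability.) The cone $\{(\theta,\mu):\mu\ge\eta|\theta|\}$ is dual to $\{(u,p):|u|\le\eta p\}$, and its interior meets the interior of the domain of $\Gamma$. As $\Gamma$ is nondecreasing in $\mu$, Fenchel's duality theorem \cite[Theorem 31.1]{Ro} gives
\[\min\{\Gamma^*(u,p):|u-v|\le\eta p\}=\sup_{\mu\ge\eta|\theta|}\{\theta\cdot v-\Gamma(\theta,\mu)\}=q.\]
Since $\Gamma^*(u,p)\ge\theta_0p-C_0|J|$, a minimizer has $p<m$. It therefore lies in the open set described in (b).
\end{proof}

Let $\phi$ have bounded variation. Denote by $\cI_\phi(E)$ the sum of the two integrals in \eqref{eq:I}, taken over $E\subset[0,T)$. Let $\lambda$ be a finite measure dominating $dt$ and $|\D\phi|$. Put $w=dt/d\lambda$, and let $v$ be the $\lambda$-density of $\D\phi-\D^j\phi$. By homogeneity,
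\begin{equation}\label{eq:persp}
\cI_\phi(E)=\int_E\sup_{\theta\in U(\phi(t))}\big\{\theta\cdot v(t)-w(t)\Lambda(\phi(t),\theta)\big\}\,\lambda(dt).
\end{equation}
The supremum is unchanged if it is taken over the whole domain of $\Lambda(\phi(t),\cdot)$, because $\Lambda(x,s\theta)\le s\Lambda(x,\theta)$ for $0\le s\le1$. Given a partition $J_i=[t_{i-1},t_i)$, $1\le i\le n$, of $[0,T)$, we write $\phi_i=\phi(t_i-)$, so that $\phi_0=x_0$.

\begin{lemma}\label{lem:fatou}
Let $\alpha$ be a finite measure on $[0,T]$, let $\lambda=dt+|\D\phi|+\alpha$, and let $Q$ be a finite set of jump times of $\phi$. Take nested partitions, indexed by $k$, whose mesh tends to zero and whose interior points are not atoms of $\lambda$. Call $i$ regular if $i<n$ and $J_i\cap Q=\emptyset$. Put
\[\eta_i=3R\lambda(J_{i-1}\cup J_i)+1/k,\qquad q_i=q(|J_i|,\phi_{i-1},\D\phi(J_i),\eta_i).\]
Then $\liminf_{k\to\infty}\sum_{i\text{ regular}}q_i\ge\cI_\phi([0,T))$.
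\end{lemma}

\begin{proof}
Let $t<T$ not be an atom of $\lambda$, and let $i=i(k,t)$ be the index of its interval. For large $k$ this index is regular, and $\eta_i\to0$, $\phi_{i-1}\to\phi(t)$. By martingale convergence, $\D\phi(J_i)/\lambda(J_i)\to v(t)$ and $|J_i|/\lambda(J_i)\to w(t)$ for $\lambda$-almost all such $t$. By \eqref{eq:cont}, $\liminf_kq_i/\lambda(J_i)$ is then at least the integrand in \eqref{eq:persp}. Since $q_i\ge0$ and $\cI_\phi$ does not charge countable sets, Fatou's lemma finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We prove local upper and lower bounds. All arguments remain valid when $\eps$ is restricted to a sequence and the jump costs are computed along that sequence.

\subsection{The local upper bound}
\begin{proposition}\label{prop:up}
If $\phi\in L^1$ and $b<I_{\lc}(\phi)$, then for some $r>0$ the event $\{\|X-\phi\|_1<r\}$ has decay rate at least $b$.
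\end{proposition}

\begin{proof}
Choose $a$ with $b_a>b$. By \eqref{eq:tight} we may assume that $\phi\in\cK_a$. The set $\cM_a$ of measures on $[0,T]$ of mass at most $a$ is weakly compact. It therefore suffices to fix $\alpha\in\cM_a$ and to find $r>0$ and a neighbourhood $O$ of $\alpha$ such that $\{\|X-\phi\|_1<r,\ A\in O\cap\cM_a\}$ has decay rate at least $b$.

Choose a finite set $Q$ of jump times and $\delta_0>0$ with
\[\cI_\phi([0,T))+\sum_{\tau\in Q}\liminf_{\eps\to0}c_{\eps,\delta_0}(\phi(\tau-),\phi(\tau))>b.\]
We use the partitions of Lemma \ref{lem:fatou}. We shall take first $k$ large and then $\zeta\le1/((6R+2)k)$ small.

Given $k$ and $\zeta$, we can choose $\delta\le\min_i|J_i|$, $r\le\zeta$ and $O$ so that, on
\[E=\{\|X-\phi\|_1<r,\ A\in O\cap\cM_a,\ \Xi\le r\},\]
we have
\begin{equation}\label{eq:nodes}
|Y(t_i)-\phi_i|\le\zeta,\qquad A(J_i)\le\alpha(J_i)+\zeta\qquad(i<n).
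\end{equation}
Indeed, each interior point $t_i$ has a closed neighbourhood of arbitrarily small $\lambda$-measure. For small $O$ its $A$-measure is also small, so $Y$ and $\phi$ are both nearly constant on it. By \eqref{eq:XY}, $\|Y-\phi\|_1\le r+2Ra\delta+Tr$, and this can be made small compared with the length of the neighbourhood. This gives the first bound. The second follows from the portmanteau theorem. As $\{\Xi>r\}$ is negligible, it remains to estimate $\PP(E)$.

Let $i$ be regular. On $E$, \eqref{eq:frozen} and \eqref{eq:nodes} give $|X(s_j-)-\phi_{i-1}|\le\eta_i$ for $s_j\in J_i$. Hence $E$ is contained in
\[E_i=\{|S_{J_i}(\phi_{i-1})-\D\phi(J_i)|\le\eta_iA(J_i)+2\zeta\}.\]

Now let $J_i$ contain $\tau\in Q$. As $k\to\infty$ we have $\phi_{i-1}\to\phi(\tau-)$ and $\phi_i\to\phi(\tau)$. Also $\alpha(J_{i-1})\to0$, because $J_{i-1}$ lies strictly to the left of $\tau$. For large $k$, \eqref{eq:restart} and \eqref{eq:nodes} show that $E$ is contained in the union of $\{B(J_i)>\delta_0/(2Re^a)\}$ and
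\[E_i=\{|W_{J_i}(\phi(\tau-))-\phi(\tau)|<\delta_0\}.\]
For large $k$ the first of these events has decay rate at least $b$, by \eqref{eq:cheb}. Also $|J_i|\le\delta_0$, and comparison with an empty interval of length $\delta_0-|J_i|$ gives
\[-\eps\log\PP(E_i)\ge c_{\eps,\delta_0}(\phi(\tau-),\phi(\tau)).\]

The events $E_i$ depend on disjoint time intervals and so are independent. By Lemmas \ref{lem:one}(a) and \ref{lem:fatou}, their intersection has decay rate at least $b$ when $k$ is large and $\zeta$ is small.
\end{proof}

\subsection{The local lower bound}
\begin{proposition}\label{prop:low}
For $\phi\in L^1$ and $r>0$, $\ \liminf_{\eps\to0}\eps\log\PP(\|X-\phi\|_1<r)\ge-I_{\uc}(\phi)$.
\end{proposition}

\begin{proof}
We may assume that $I=I_{\uc}(\phi)<\infty$. Choose $a$ with $b_a>I+2$. Given $\gamma>0$, choose a finite set $Q$ of jump times such that the remaining jumps have total size less than $\gamma$. Partition $[0,T)$ into $n$ intervals of length $\delta=T/n$. Take $n$ so large that the points of $Q$ lie in distinct, nonadjacent intervals. In this proof we call $i$ regular if $J_i\cap Q=\emptyset$. Since $\cI_\phi$ is finite and nonatomic,
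\[m_n=\theta_0^{-1}\max_i\big(\cI_\phi(J_i)+C_0\delta\big)+1/n\ \longrightarrow\ 0.\]

For regular $i$ put $v_i=(\D\phi-\D^j\phi)(J_i)$ and $\eta_i=|\D\phi|(J_i)+1/n$. By \eqref{eq:dom} and \eqref{eq:persp}, $q(\delta,\phi_{i-1},v_i,\eta_i)\le\cI_\phi(J_i)$. Let
\[E_i=\{|S_{J_i}(\phi_{i-1})-v_i|<\eta_iA(J_i)+n^{-2},\ A(J_i)<m_n\}.\]
If $J_i$ contains $\tau\in Q$, let $E_i=\{|W_{J_i}(\phi(\tau-))-\phi(\tau)|<\delta\}$. Independence, Lemma \ref{lem:one}(b) and the definition of $\uc$ give
\begin{equation}\label{eq:low}
\liminf_{\eps\to0}\eps\log\PP\Big(\bigcap_iE_i\Big)\ge-I-\kappa\delta\,\#Q.
\end{equation}
By \eqref{eq:cheb} there are $\beta_n\to0$ such that $\{B(J_i)>\beta_n\}$ has decay rate at least $I+2$. For large $n$, \eqref{eq:low} therefore remains true after we intersect with $\Omega_a$, with $\{\Xi\le1/n\}$ and with all the events $\{B(J_i)\le\beta_n\}$.

We work on this intersection and put $e_i=|Y(t_i)-\phi_i|$, so that $e_0=0$. For regular $i$, \eqref{eq:frozen} gives
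\[e_i\le(1+A(J_i))e_{i-1}+A(J_i)\big(3RA(J_{i-1}\cup J_i)+n^{-1}+\eta_i\big)+n^{-2}+|\D^j\phi|(J_i).\]
Summed over the regular indices, the terms that do not involve $e_{i-1}$ are at most
\[m_n\big(6Ra+|\D\phi|([0,T))+2\big)+n^{-1}+\gamma.\]
For each of the $\#Q$ other indices we have $A(J_{i-1})\le m_n$. So \eqref{eq:restart} gives $e_i\le e^{A(J_i)}(e_{i-1}+o(1))$, where $o(1)$ is deterministic and tends to zero as $n\to\infty$. Iterating, we obtain $\max_ie_i\le e^a(\gamma+o(1))$.

The variations of $Y$ and $\phi$ are bounded independently of $n$. Together with \eqref{eq:XY}, this yields $\|X-\phi\|_1\le Te^a\gamma+o(1)$. Choose $\gamma$ with $Te^a\gamma<r$ and let $n\to\infty$ in \eqref{eq:low}.
\end{proof}

\subsection{Completing the proof}
The bound for open sets is Proposition \ref{prop:low}. For closed $F$, cover the compact set $F\cap\cK_a$ by finitely many balls from Proposition \ref{prop:up}. The rest of $F$ is at positive distance from $\cK_a$, so \eqref{eq:tight} applies to it. Letting $a\to\infty$ proves (a).

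Suppose that $\lc=\uc=c$. The two propositions give
\[I_c(\phi)=-\lim_{r\to0}\limsup_{\eps\to0}\eps\log\PP(\|X-\phi\|_1<r),\]
so $I_c$ is lower semicontinuous. By \eqref{eq:tight}, $\{I_c<b_a\}\subset\cK_a$. Hence $I_c$ is a rate function.

For the converse, let $\lc^\sigma$ and $\uc^\sigma$ be the costs along a sequence $\sigma=(\eps_n)$. Then
\begin{equation}\label{eq:seq}
\uc(x,y)=\sup_\sigma\lc^\sigma(x,y),\qquad\lc(x,y)=\min_\sigma\uc^\sigma(x,y).
\end{equation}
The first identity is immediate. For the second, choose $\eps_n<1/n$ with $c_{\eps_n,1/n}(x,y)\le\lc(x,y)+1/n$ and use monotonicity in $\delta$. Now let $\phi$ solve $\dot\phi=\int h(z,\phi)\nu(dz)$ with $\phi(0)=y\neq x_0$. Since $e^u-1\ge u$, we have $L(\phi,\dot\phi)=0$, and so $I_c(\phi)=c(x_0,y)$ for any $c$. If an LDP holds with function $I$, it holds along every $\sigma$. The two propositions then give $\lc^\sigma(x_0,y)\le I(\phi)\le\uc^\sigma(x_0,y)$ for every $\sigma$. By \eqref{eq:seq}, $\uc(x_0,y)\le\lc(x_0,y)$. This proves (b).

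For (c), let $p(x,y,\delta,r)=\PP(|W_\delta(x)-y|<r)$. Choose a subsequence along which $-\eps\log p$ converges in $[0,\infty]$ at all rational arguments, and compute costs along it. Suppose that $\lc(x,y)<\infty$, and take $a$ with $\theta_0a-C_0>\lc(x,y)+2\kappa$. By Gronwall's lemma, $|W_\delta(x)-W_\delta(x')|\le e^{A([0,\delta])}|x-x'|$. Thus, for rational $\delta\le1$ and rational $(x',y')$ close enough to $(x,y)$,
\begin{align*}
e^{-\kappa\delta/\eps}p(x,y,\delta/4,\delta/4)&\le p(x',y',\delta,\delta/2)+\PP(A([0,1])>a)\\
&\le p(x,y,\delta,\delta)+2\PP(A([0,1])>a).
\end{align*}
The first inequality shows that $\lim(-\eps\log p(x',y',\delta,\delta/2))\le\lc(x,y)+2\kappa\delta$. The second then shows that $\limsup c_{\eps,\delta}(x,y)\le\lc(x,y)+\kappa\delta$. Letting $\delta\to0$ gives $\uc(x,y)\le\lc(x,y)$. \qed

\section{Proof of Theorem \ref{thm:J1}}\label{sec:J1}
\subsection{Sufficiency}
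Assume (i). For each $\eta>0$, the function $\sup_{|x|\le R}G^*(\cdot,x)$ is bounded by $\eta M$ plus the sum of $G^*(\cdot,x)$ over a finite $\eta$-net. As $\eta$ is arbitrary, it belongs to $\cL_\infty$. Hence there is $M'\in\cL_\infty$ that bounds $|H_\eps|$, $|G|$ and $|h|$ for $|x|\le R$. Let $A'$ be defined like $A$, with $M'$ in place of $M$.

Taking $x_0=x$ and $\delta\le T$, we have $|W_\delta(x)-x|\le A'([0,\delta])$ on $\Omega_a$. Let $\delta\to0$ and then $a\to\infty$. By \eqref{eq:cheb}, $\lc=\infty$ off the diagonal. Also $\Lambda$ is finite everywhere, so $L^\infty(x,v)=\infty$ for $v\ne0$. Theorem \ref{thm:main} thus gives the LDP in $L^1$ with the stated function, which we call $I$.

Let $\omega(\psi,\delta)=\sup_{|t-s|\le\delta}|\psi(t)-\psi(s)|$. The proof of \eqref{eq:XY} shows that, on $\Omega_a$,
\[\omega(X,\delta)\le5\sup_{t\le T}A'((t-2\delta,t])+2\Xi.\]
Each interval $(t-2\delta,t]$ lies in one of finitely many fixed intervals of length $3\delta$. Since $a$ is arbitrary, for each $\eta>0$ the decay rate of $\{\omega(X,\delta)>\eta\}$ tends to infinity as $\delta\to0$. We shall also use the following elementary fact for $\delta\le T$:
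\begin{equation}\label{eq:unif}
\omega(\psi,\delta)\vee\omega(\phi,\delta)\le\eta,\quad\|\psi-\phi\|_1<\delta\eta\quad\Longrightarrow\quad\sup|\psi-\phi|\le3\eta.
\end{equation}
Paths of finite rate are continuous, so \eqref{eq:unif} transfers the lower bound to uniform balls.

The level set $\{I\le b\}$ is contained in some $\cK_a$ and so is uniformly bounded. Its members satisfy
\[\vartheta|\phi(t)-\phi(s)|\le b+|t-s|\sup_{u\le T,\,|\theta|=\vartheta}\Lambda(\phi(u),\theta)\qquad\text{for all }\vartheta>0.\]
It is therefore equicontinuous. Being closed in $L^1$, it is compact in the uniform norm. Let $F$ be measurable and uniformly closed, and let $b<\inf_FI$. The uniform distance from $F$ to $\{I\le b\}$ exceeds $3\eta$ for some $\eta>0$. By \eqref{eq:unif}, for small $\delta$ the event $\{X\in F\}$ implies that either $\omega(X,\delta)>\eta$, or $X$ is at $L^1$-distance at least $\delta\eta$ from $\{I\le b\}$. Both events have decay rate at least $b$. This proves the LDP for the uniform norm, and hence for the weaker $J_1$ topology.

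\subsection{Necessity}
Suppose that $G^*(\cdot,x)\notin\cL_\infty$, and take $x_0=x$. Since $G^*(\cdot,x)$ is integrable, there are $\beta<\infty$ and a sequence $\eps\to0$ along which $\nu(G^*(\cdot,x)>1/\eps)\ge e^{-\beta/\eps}$. Choose $R\ge|x|+1$ with $\theta_0R>\beta$. For small $\delta>0$ let
\[\X_\eps=\{z:\ G^*(z,x)>1/\eps,\ M(z)\le R/\eps,\ K(z)\le\delta/\eps,\ \Delta_{\delta/\eps,R}(z)\le\delta/\eps\}.\]
By Markov's inequality and Condition \ref{cond}(c), the last three constraints remove a set of measure $o(e^{-\beta/\eps})$. For each $z\in\X_\eps$ there is a lag $t_z\le\delta/\eps$ with $\eps|G(t_z,z,x)|\ge1-2\delta$.

Consider the event that exactly one shot $(s,z)$ in $[0,2\delta]$ has its mark in $\X_\eps$, that $s\le\delta$, and that the other shots contribute at most $4\delta\int M\,d\nu$ to $A([0,2\delta])$. The last requirement is independent of the first two and has probability at least $1/2$. As $\nu(\X_\eps)/\eps\to0$, the event has probability at least $e^{-\beta/\eps}$ for small $\eps$.

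On this event, suppose that $\sup_{t\le2\delta}|X(t)-x|\le1/2$. Then the other shots contribute $O(\delta)$ to $X$ throughout $[0,2\delta]$, with a constant independent of $\eps$ and $\delta$. In particular $X(s-)=x+O(\delta)$. By parts (a) and (b) of Condition \ref{cond},
\[X(s+\eps t_z)-x=\eps G(t_z,z,x)+O(\delta).\]
For small $\delta$ this is a contradiction.

Let $F_\delta$ be the closure in $\DD$ of $\{\phi:\phi(0)=x,\ \sup_{t\le2\delta}|\phi(t)-x|>1/2\}$. We have shown that $\limsup\eps\log\PP(X\in F_\delta)\ge-\beta$ for all small $\delta$. Under (ii), the nested closed sets $F_\delta$ would all meet one compact level set, and so would have a common point. But each $\phi\in F_\delta$ has $\phi(0)=x$ and $\sup_{t\le3\delta}|\phi(t)-x|\ge1/2$. By right continuity, there is no common point. \qed

\section{Identification of the Jump Cost}\label{sec:cost}
We begin with two upper bounds that hold in general.

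\begin{lemma}\label{lem:chain}
We have $\uc(x,y)\le\uc(x,w)+\uc(w,y)$. For every absolutely continuous curve $\gamma:[0,1]\to\R^d$ from $x$ to $y$, we have $\uc(x,y)\le\int_0^1L^\infty(\gamma,\dot\gamma)\,dt$.
\end{lemma}

\begin{proof}
We may assume that $x\ne y$. The process $Z^{\eps,x}$ is itself of the form \eqref{eq:X} and satisfies Condition \ref{cond}. It has the same jump costs and the same $L^\infty$ as $X^\eps$, and its function $L$ is at most $\kappa+L^\infty$. Let $\psi$ be either $\gamma$, or the path that jumps from $x$ to $w$ at time $0$ and to $y$ at time $1$. Let $C$ be the corresponding right-hand side.

For $Z^{\eps,x}$, the paths $\psi_k(t)=\psi(kt\wedge1)$ have $I_{\uc}(\psi_k)\le\kappa T+C$. They converge in $L^1$ to the constant path $y$, which has a jump from $x$ at time $0$. Propositions \ref{prop:up} and \ref{prop:low}, applied along any sequence $\sigma$, give $\lc^\sigma(x,y)\le\kappa T+C$. Use \eqref{eq:seq} and let $T\to0$, noting that the costs do not depend on $T$.
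\end{proof}

\subsection{Proof of Theorem \ref{thm:cost}}
(a) Fix $0<\delta<|y-x|$. The shots defining $W_\delta(x)$ form a cascade with times $s_j/\eps$, types $u_j$ and sizes $\eps r_j$. Given their number $n$, the law of the times and types is absolutely continuous with respect to $ds\otimes\pi^{\otimes n}$. Hence $|W_\delta(x)-y|<\delta$ implies $\eps\sum r_j\ge c_\delta(x,y)$ almost surely. Since $\int_{\{M>1\}}e^{\theta r}d\nu<\infty$ for $\theta<1$, \eqref{eq:cheb} gives $\lc\ge\theta\lim_\delta c_\delta$ for every $\theta<1$.

Conversely, let $b>c_\delta(x,y)$. The endpoint $w(s,u,r)$ is locally Lipschitz in $r$, uniformly in $(s,u)$, so the sizes can be taken rational. There are thus a number $n$, sizes $r_i>0$ with $\sum r_i<b$, and a set $V$ of positive measure of pairs $(s,u)$, with bounded times, on which $|w(s,u,r)-y|<\delta$. For small $\gamma>0$ we have $|w(s,u,r')-y|<2\delta$ on $V$ whenever $r_i<r_i'\le r_i+\gamma$ for all $i$. For small $\eps$, the probability that the retained shots in $[0,2\delta]$ form exactly such a cascade is at least
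\[e^{-2\kappa\delta/\eps}\,(ds\otimes\pi^{\otimes n})(V)\prod_i\inf_u\mu_u\big((r_i/\eps,(r_i+\gamma)/\eps]\big)=\exp\Big\{-\frac{2\kappa\delta+\sum r_i+o(1)}{\eps}\Big\}.\]
Hence $\limsup_\eps c_{\eps,2\delta}(x,y)\le b$, and so $\uc\le\lim_\delta c_\delta$.

(b) Since $W_\delta(x)\ge x$, the costs are infinite for $y<x$. Let $y>x$. H\"older's inequality and the bound $h(z,x')\le h(z,x)+|x-x'|M(z)$ show that $1/\rho$ is Lipschitz with constant $1/\theta_0$. As $L^\infty(u,v)=\rho(u)v$ for $v>0$, the last inequality in \eqref{eq:two} follows from Lemma \ref{lem:chain}.

For the first inequality, fix $m>1$. Put $\theta(u)=(1-1/m)\min(m,\min_{[x,u]}\rho)$ for $u\in[x,y]$, and $\theta(u)=0$ for $u>y$. Let $\Psi(w)=\int_x^w\theta(u)\,du$. Order the retained shots in time. Let $x_j=Z^{\eps,x}(s_j-)$ and $y_j=x+\eps\sum_{i\le j}h(z_i,x_i)$. The assumption $0\le G\le h$ gives $x\le x_j\le y_{j-1}$. Since $\theta$ is nonincreasing,
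\[\Psi(W_\delta(x))=\sum_{s_j\le\delta}\big(\Psi(y_j)-\Psi(y_{j-1})\big)\le\eps\sum_{s_j\le\delta}\theta(x_j)h(z_j,x_j).\]
By \eqref{eq:cont} and compactness, $C=\sup_{u\ge x}\Lambda(u,\theta(u))<\infty$. The exponential supermartingale with predictable integrand $\theta(x_j)h(z_j,x_j)$ therefore gives
\[\PP(W_\delta(x)>y-\delta)\le\exp\{-(\Psi(y-\delta)-C\delta)/\eps\}.\]
Let $\delta\to0$ and then $m\to\infty$ to obtain the first inequality.

Finally, suppose that the tail limits exist. The limit at $x$ is then $-\rho(x)$. If $\rho(x)=\infty$, the left-hand side of \eqref{eq:two} is infinite, because $1/\rho$ is Lipschitz. So assume that $\rho(x)<\infty$. If $u<v$ and $\rho(u)<\infty$, the event that there is a single retained shot in $[0,\delta]$, with $\eps h(z,u)\in(v-u,v-u+\delta/2]$, shows that $\uc(u,v)\le\rho(u)(v-u)$. Take a grid $x=u_0<\dots<u_n=y$. Keep $y$ and those $u_l$ for which $\rho(u_l)=\min_{k\le l}\rho(u_k)$. The triangle inequality of Lemma \ref{lem:chain}, applied along the points kept, gives
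\[\uc(x,y)\le\sum_{l<n}(u_{l+1}-u_l)\min_{k\le l}\rho(u_k).\]
These sums converge to the left-hand side of \eqref{eq:two} as the mesh tends to zero. \qed

\subsection{Proof of Theorem \ref{thm:self}}
The paths of $X$ are nondecreasing and belong to $\cK_a$ on $\Omega_a$, so \eqref{eq:tight} holds. Lemmas \ref{lem:one} and \ref{lem:fatou} do not use Condition \ref{cond}(c). The function $I_c$ is infinite unless $\phi$ is nondecreasing with $\phi(0)\ge x_0$, and such paths, when integrable, form a closed set. As in Section \ref{sec:proof}, it suffices to prove the two local bounds at a bounded path $\phi$ of this kind.

\emph{Lower bound.} First let $\phi$ be continuous with $\phi(0)=x_0$. We repeat the proof of Proposition \ref{prop:low} with $Q=\emptyset$, adding to each $E_i$ the requirement that $J_i$ contain no shot with $M>m$. In Lemma \ref{lem:one}(b) this replaces $\Gamma$ by
\[\Gamma_m(\theta,\mu)=|J|\int\big(e^{\theta h(z,x)+\mu M(z)}1_{\{M(z)\le m\}}-1\big)\nu(dz),\]
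which increases to $\Gamma$ as $m\to\infty$. Hence $\Gamma^*$ is the lower semicontinuous hull of the convex function $\inf_m\Gamma_m^*$ \cite[Theorem 16.5]{Ro}. It follows that $\inf_O\Gamma_m^*\downarrow\inf_O\Gamma^*$ for open $O$, so the loss in \eqref{eq:low} is arbitrarily small for large $m$. In $\Xi$ we now need only the shots with $M\le m$. For these, $\{\Xi>r\}$ is negligible by dominated convergence and \eqref{eq:cheb}. This was the only use of Condition \ref{cond}(c), so the lower bound holds at $\phi$.

For general $\phi$, replace each jump by a segment of slope $k$, delay the rest of the path accordingly, and stop at time $T$. The resulting continuous paths $\phi^k$ converge to $\phi$ in $L^1$. If $k\ge\int h(z,u)\nu(dz)$, the supremum defining $L(u,k)$ can be restricted to $\theta\ge0$, so $L(u,k)\le\rho(u)k$. Hence $I_c(\phi^k)\le I_c(\phi)$ for large $k$, and the lower bound at $\phi$ follows.

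\emph{Upper bound.} Let $b<I_c(\phi)$. Use the partitions of Lemma \ref{lem:fatou} with $\alpha=0$, and put $V_i=[\phi_{i-1}-1/k,\phi_i+1/k]$. We define continuous nonincreasing functions $\theta_i$ as follows.
\begin{itemize}
\item For regular $i$, let $\theta_i$ be a constant that is nearly optimal in $q_i$. By \eqref{eq:dom}, after shrinking it slightly we have $\theta_i<\rho$ on $V_i$.
\item If $J_i$ meets $Q$, let $\theta_i(u)=(1-1/m)\min(m,\rho(u))$.
\item Let $\theta_n=0$.
\end{itemize}
Taking $Q$, then $m$, then $k$ large, Lemma \ref{lem:fatou} and \eqref{eq:cont} allow us to arrange that
\begin{equation}\label{eq:selfb}
\sum_{i<n}\Big(\int_{\phi_{i-1}}^{\phi_i}\theta_i(u)\,du-|J_i|\sup_{x\in V_i}\Lambda(x,\theta_i(x))\Big)>b.
\end{equation}
If $\|X-\phi\|_1$ is small enough, monotonicity forces $X(t_i)$ to be as close to $\phi_i$ as we wish for $i<n$. In particular $X(s-)\in V_i$ for $s\in J_i$, $i<n$.

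Set $G=0$ at negative lags. Each part of a shot arrives at a state at least as large as the state at which the shot was launched. Since the $\theta_i$ are nonincreasing,
\[\sum_{i<n}\int_{X(t_{i-1})}^{X(t_i)}\theta_i(u)\,du\le\sum_{i<n}\int_{(t_{i-1},t_i]}\theta_i(X(t-))\,dX(t)\le\eps\sum_{s_j\le T}f_\eps(s_j,z_j,X(s_j-)),\]
where
\[f_\eps(s,z,x)=\sum_{i<n}\theta_i(x)\Big[G\Big(\frac{t_i-s}\eps,z,x\Big)-G\Big(\frac{t_{i-1}-s}\eps,z,x\Big)\Big].\]
Let $s$ be in the interior of $J_l$, $l<n$. Then $f_\eps(s,z,x)\to\theta_l(x)h(z,x)$ uniformly in $x\in V_l$. Also $|f_\eps|$ is bounded by a multiple of $M$ for $x\in V_l$, and $f_\eps\le\bar\theta(x)h(z,x)$ with $\bar\theta=\max_{i\ge l}\theta_i\ge0$. Because $\rho$ is nonincreasing, $\bar\theta<\rho$ on $V_l$. By compactness and the integrability noted before \eqref{eq:cont}, $\sup_{x\in V_l}(e^{\bar\theta(x)h(\cdot,x)}-1)$ is $\nu$-integrable. Dominated convergence gives
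\[\int_{J_l}\sup_{x\in V_l}\int\big(e^{f_\eps(s,z,x)}-1\big)\nu(dz)\,ds\ \longrightarrow\ |J_l|\sup_{x\in V_l}\Lambda(x,\theta_l(x)).\]
Apply the exponential supermartingale whose integrand on $J_l$ is $f_\eps(s,z,X(s-))1_{\{X(s-)\in V_l\}}$. By \eqref{eq:selfb}, $\{\|X-\phi\|_1<r\}$ has decay rate at least $b$ for small $r$. \qed

\subsection{Proof of Theorem \ref{thm:fail}}
We have $\int e^{\theta z}\nu(dz)<\infty$ exactly when $\theta<1$. So Condition \ref{cond} holds with $K=0$, and $\rho(x)=1+x^+$. By \eqref{eq:two}, $1\le\lc(0,1)\le\uc(0,1)\le3/2$.

First take $\eps=1/z_k$. If the only shot in $[0,\delta]$ has mark $z_k$, then $W_\delta(0)=1$. This has probability $\delta\eps^{-1}e^{-(1+\kappa\delta)/\eps}$. Hence $\lc(0,1)=1$.

Next take $\eps=\exp(-z_k^2)$, and fix $\eta>0$. Since $\eps z_{k+1}\to\infty$, the event that some shot in $[0,\delta]$ has a mark larger than $z_k$ is negligible. An interval of length $2\eps$ contains at least $n=\lceil\eta/(\eps z_k)\rceil$ shots with probability at most $(2\kappa)^n/n!$. Moreover $\eps n\log n\sim\eta z_k\to\infty$. A union bound over $O(1/\eps)$ such intervals shows that, outside a negligible event, the marks in every closed time window of length $\eps$ in $[0,\delta]$ sum to at most $\eta/\eps$.

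Now number the shots in time order, write $\zeta_j$ for their marks, and define $x_j$ and $y_j$ as in the proof of Theorem \ref{thm:cost}(b), with $x=0$. A shot takes full effect after time $\eps$, so outside the negligible event $0\le y_j-x_j\le\eta$. With $\Psi(y)=y+y^2/2$ we obtain
\[\Psi(y_j)-\Psi(y_{j-1})\le(1+y_j)\frac{\eps\zeta_j}{1+x_j}\le(1+\eta)\eps\zeta_j.\]
Thus $W_\delta(0)>1-\delta$ forces $\eps\sum_{s_j\le\delta}\zeta_j\ge\Psi(1-\delta)/(1+\eta)$. By \eqref{eq:cheb}, for every $\theta<1$,
\[\liminf_{k\to\infty}c_{\eps,\delta}(0,1)\ge\frac{\theta\,\Psi(1-\delta)}{1+\eta}-\delta\int e^{\theta z}\nu(dz).\]
Let $\delta\to0$, $\eta\to0$ and $\theta\to1$. This gives $\uc(0,1)\ge\Psi(1)=3/2$. By Theorem \ref{thm:main}(b), no LDP holds in $L^1$. \qed

\end{document}
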